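\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\w{{\mathbf w}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\End{{\mathcal E}nd}
\def\pd{\operatorname{pd}}
\def\id{\operatorname{id}}

\title[Ulrich bundles on blow--ups of the plane]{Ranks and Chern classes of Ulrich bundles on blow--ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the plane blown up at $n$ distinct points and embedded by the curves of degree $m\geq 3$ through them. We show that $X$ has a slope--stable Ulrich bundle of rank $r\geq 2$ if and only if $r(m-1)$ is even or $m\leq 2rn$. For very general points, and for all $n$ and $m$, we determine the Ulrich line bundles and the Chern classes of the Ulrich bundles of every rank. If moreover $m^2\geq 4n+8$, each of these classes contains stable Ulrich bundles, and their moduli space is irreducible, normal and of the expected dimension.
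\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\E$ on a smooth projective surface with a very ample divisor $H$ is \emph{Ulrich} if $\E(-H)$ and $\E(-2H)$ have no cohomology. Since the work of Eisenbud and Schreyer \cite{ESW}, three questions have been asked about any given polarized variety (see \cite{Be} for an introduction). Which ranks occur? Which Chern classes occur? What do the moduli spaces of stable Ulrich bundles look like?

Here we consider the blow--up of the plane at $n$ points, polarized by the system $\xi_{n,m}$ of curves of degree $m\geq3$ through them, which we assume to be very ample. We call the surface $X_n$ when the points are very general. Ciliberto, Flamini and Knutsen \cite{CFK} constructed stable Ulrich bundles of every rank on $X_n$ when $m<2\sqrt n$, by deforming iterated extensions of two Ulrich line bundles. In each rank they obtained a reduced component of one moduli space. Outside that range, Ulrich bundles of rank $r\geq2$ with $r(m-1)$ even can be pulled back from the Veronese surface \cite{CG,CM,Ki}, and rank two is covered by Casnati's work on non--special surfaces \cite{Ca}. The case $m=3$ is studied in \cite{CH,CKM} and the case $n=1$ in \cite{An}.

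We first settle the question of ranks. On $X_n$ there are Ulrich line bundles exactly when $m^2\leq 4n+1$, and we list them all (Theorem \ref{thm:line}). So the method of \cite{CFK} cannot reach larger values of $m$. Nevertheless, for \emph{every} $m$ and \emph{every} position of the points, stable Ulrich bundles of rank $r\geq2$ exist if and only if
$$
r(m-1)\ \text{ is even}\qquad\text{or}\qquad m\leq 2rn
$$
(Theorem \ref{thm:rank}).

We then turn to Chern classes on $X_n$. Riemann--Roch fixes $c_1(\E)\cdot\xi_{n,m}$ and expresses $c_2(\E)$ in terms of $c_1(\E)$, and the degree of $\E$ on each exceptional curve lies between $0$ and $2r$. If $m^2\geq 4n+8$, every class of rank $r\geq2$ satisfying these conditions contains stable Ulrich bundles, and their whole moduli space is irreducible, normal and of the expected dimension (Theorem \ref{thm:moduli}). This contrasts with the disconnected moduli spaces of stable bundles on $X_n$ found in \cite{CoH2}. For $m\geq4$ the bound $4n+8$ is optimal for the existence statement (Remark \ref{rem:sharp}). For arbitrary $n$ and $m$, Theorem \ref{thm:class} gives a necessary and sufficient numerical condition for a class to contain an Ulrich bundle, and for $m\geq 4$ Theorem \ref{thm:stable} gives a sufficient condition for it to contain a stable one. We do not determine all the classes of \emph{stable} Ulrich bundles when $m^2<4n+8$.

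The proofs translate the Ulrich condition into two interpolation problems for a vector bundle on the plane. We use degenerations of prioritary sheaves, in the manner of \cite{HL,CoH1}, and the asymptotic interpolation theorems of Huizenga and of Coskun, Huizenga and Kopper \cite{Hu,CHK}, combined with an argument of Schofield \cite{Sc}. Stability for prescribed Chern classes is obtained by moving the points onto a union of cubics.

\section{Preliminaries}

\subsection{}\label{ssec:not}
We work over $\mathbb C$. Let $\pi:X\to\PP^2$ be the blow--up at $n\geq1$ distinct points $p_1,\dots,p_n$, with exceptional curves $E_i$, and let $L$ be the pull--back of a line. We identify a subset $S\subset\{1,\dots,n\}$ with the corresponding set of points and put $E_S=\sum_{i\in S}E_i$. As in \cite{CFK}, $(d;m_1,\dots,m_n)$ stands for $dL-\sum m_iE_i$, with exponents for repetitions. Throughout, $m\geq3$ and $H=\xi_{n,m}=(m;1^n)$ is very ample. On $X_n$ the inequality $h^0(H)\geq4$ gives
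\begin{equation}\label{eq:n}
n\leq \tfrac12m(m+3)-3 .
\end{equation}

Ulrich bundles are globally generated and semistable, and being Ulrich is an open condition. A saturated subsheaf of the same slope in an Ulrich bundle is an Ulrich bundle, and so is the quotient. In particular stability and slope--stability agree for them (see \cite{Be} and \cite[Thm. 2.9]{CH}).

We call $V$ a \emph{U--bundle} if $V(H)$ is Ulrich. We put $V^D=V^*((m-3)L)$, and likewise $W^D=W^*(m-3)$ on $\PP^2$. Since $K_X+H=(m-3)L$, Serre duality shows that $V$ is a U--bundle if and only if $V$ and $V^D$ have no cohomology.

\subsection{}\label{ssec:plane}
On $\PP^2$, (semi)stable means slope--(semi)stable unless otherwise stated, and a \emph{class} is an element of $K(\PP^2)$. Put $P(x)=\frac12(x+1)(x+2)$. In terms of rank $r$, slope $\mu$ and discriminant $\Delta$,
$$
\chi(W)=r(P(\mu)-\Delta),\qquad \chi(W,W')=rr'\big(P(\mu'-\mu)-\Delta-\Delta'\big).
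$$
Semistable sheaves have $\Delta\geq0$. A Gieseker stable sheaf $F$ of rank $\rho$ with $\Delta(F)<\frac12$ has $0<\chi(F,F)\leq1$, so
\begin{equation}\label{eq:exc}
1-2\Delta(F)=1/\rho^2 .
\end{equation}
These sheaves are the \emph{exceptional bundles}. Let $\delta(\mu)$ be the supremum of $P(-|\mu-\mu(F)|)-\Delta(F)$ over the exceptional $F$ with $|\mu-\mu(F)|<3$. By Dr\'ezet and Le Potier \cite{DLP}, all other Gieseker stable sheaves satisfy $\Delta\geq\delta(\mu)$, and every class with $r\geq2$ and $\Delta\geq\delta(\mu)$ contains a slope--stable bundle. If $x$ is the fractional part of $\mu$, then
\begin{equation}\label{eq:delta}
\delta(\mu)\leq 1-\tfrac12x(1-x),
\end{equation}
because line bundles contribute at most $P(-\min(x,1-x))$ to the supremum, and the other exceptional bundles at most $\frac58$.

A torsion--free sheaf $W$ is \emph{prioritary} if $\Ext^2(W,W(-1))=0$. Semistable sheaves are prioritary, and so are direct sums of twisted ideal sheaves of points whose degrees differ by at most one. The prioritary sheaves of a given class form a smooth irreducible stack, whose general member is locally free if $r\geq2$ \cite{HL}. By a \emph{general sheaf} of a class we mean a general member of this stack.

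It follows that a class of rank $r\geq2$ contains a semistable bundle if and only if either $\Delta\geq\delta(\mu)$, or $\mu=\mu(F)$ and $\Delta\geq\Delta(F)$ for an exceptional $F$. Indeed, necessity is seen on Jordan--H\"older factors, and in the second case subsheaves of finite colength in a sum of copies of $F$ give existence.

\subsection{}\label{ssec:HN}
We write $0=W_0\subset\dots\subset W_k=W$ for the Harder--Narasimhan (HN) filtration of a torsion--free sheaf on $\PP^2$, and $G_j=W_j/W_{j-1}$ for its factors, with invariants $r_j,\mu_j,\Delta_j$. Fixing the classes of the $G_j$ defines an \emph{HN stratum}. As $\Ext^2(G_l,G_j)=0$ for $j\leq l$, the stratum is an iterated vector bundle stack over the product of the stacks of the factors. So it is irreducible of dimension
\begin{equation}\label{eq:HN}
-\chi(W,W)+\sum_{j<l}\chi(G_j,G_l),
\end{equation}
and its general member has general factors. The same holds for Gieseker's HN filtration.

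Recall also that, on any smooth projective surface, a versal deformation of a sheaf $G$ is defined by $\ext^2(G,G)$ equations in $\Ext^1(G,G)$. Hence each component of the stack of sheaves through $G$ has dimension at least $-\chi(G,G)$, and if equality holds for all of them the stack is a local complete intersection at $G$.

\subsection{}
Let $W$ be a vector bundle of rank $r$ on $\PP^2$, and let $\alpha_i,\beta_i,\gamma_i\geq0$ be integers with sum $r$, for $1\leq i\leq n$. Choose a frame of $W$ near each $p_i$, and replace $\pi^*W=\O^r$ near $E_i$ by
\begin{equation}\label{eq:local}
\O(E_i)^{\alpha_i}\oplus\O^{\beta_i}\oplus\O(-E_i)^{\gamma_i}.
\end{equation}
We call the resulting bundle $V$ a \emph{modification of $W$ of shape} $(\alpha,\gamma)$. We have $R^1\pi_*V=0$ and $\pi_*V=\ker(W\to\bigoplus Q_i)$, where $Q_i$ is a $\gamma_i$--dimensional quotient of the fibre $W(p_i)$. The bundle $V^D$ is a modification of $W^D$ of shape $(\gamma,\alpha)$, and so defines $\alpha_i$--dimensional quotients $Q_i'$ of $W^D(p_i)$.

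By \eqref{eq:local}, $\pi_*\End V$ has colength $\alpha_i\beta_i+\beta_i\gamma_i+3\alpha_i\gamma_i$ in $\End W$ at $p_i$, and $R^1\pi_*\End V$ has length $\alpha_i\gamma_i$ there. The modifications of $W$ of a given shape form a homogeneous space under $\prod GL_r(\O/\mathfrak m_{p_i}^2)$, whose dimension is the total colength, that is,
\begin{equation}\label{eq:mod}
\chi(W,W)-\chi(V,V)-\sum\alpha_i\gamma_i .
\end{equation}
Restriction to the complement of the $E_i$ gives an inclusion
\begin{equation}\label{eq:ext2}
\Ext^2(V,V)^*=\Hom(V,V(K_X))\subset\Hom(W,W(-3)).
\end{equation}

\begin{proposition}\label{prop:dict}
Every U--bundle $V$ is a modification of $W=(\pi_*V)^{**}$. A modification of a bundle $W$ is a U--bundle if and only if
\begin{itemize}
\item[(i)] $H^1(W)=H^2(W)=0$ and $H^0(W)\to\bigoplus Q_i$ is bijective;
\item[(ii)] $H^1(W^D)=H^2(W^D)=0$ and $H^0(W^D)\to\bigoplus Q'_i$ is bijective.
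\end{itemize}
\end{proposition}

\begin{proof}
As $V(H)$ and $V^D(H)$ are globally generated, the summands of $V|_{E_i}$ have degree $-1$, $0$ or $1$. So there is an isomorphism $V_0|_{E_i}\to V|_{E_i}$ with $V_0$ of the form \eqref{eq:local}. For $s\geq1$ the summands of $(V_0^*\otimes V)(-sE_i)|_{E_i}$ have degree at least $-1$. By the theorem on formal functions, $R^1\pi_*((V_0^*\otimes V)(-E_i))$ vanishes at $p_i$, so the isomorphism extends to a neighbourhood of $E_i$. The second assertion follows from the description of $R\pi_*V$ and $R\pi_*V^D$.
\end{proof}

\subsection{}
Let $V=\E(-H)$ be a U--bundle of rank $r$ with $c_1(V)=(e;a_1,\dots,a_n)$. We call $v=(r;a)$ the \emph{type} of $V$ and of $\E$, and we put $t=\frac1m\sum a_i$. Here $e=c_1(W)$ and $a=\gamma-\alpha$. By Proposition \ref{prop:dict} and Riemann--Roch, $\sum a_i=\chi(W)-\chi(W^D)=m(e-\frac12r(m-3))$. Thus
\begin{equation}\label{eq:adm}
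|a_i|\leq r\ \text{ for all } i,\qquad e=\tfrac12r(m-3)+t\in\ZZ .
\end{equation}
We call $(r;a)\in\ZZ_{>0}\times\ZZ^n$ \emph{admissible} if it satisfies \eqref{eq:adm}. Giving the type amounts to giving the rank and the Chern classes, since $c_1(\E)=(e+rm;r+a_1,\dots,r+a_n)$ and $\chi(V)=0$ determines $c_2$. Explicitly, $V$ has discriminant $\frac18(m^2-1)+(t^2-\sum a_i^2)/2r^2$. Riemann--Roch then gives, for U--bundles of types $v$ and $v'$,
\begin{equation}\label{eq:euler}
\chi(v,v')=\frac{5-m^2}4\,rr'-tt'+\sum a_ia_i'-\frac{m-3}2\,(rt'-r't).
\end{equation}

For admissible $v$ put $a_i^\pm=\max(\pm a_i,0)$, and let $\w(v)$ be the class on $\PP^2$ of rank $r$, degree $e$ and Euler characteristic $\sum a_i^+$. Then $\chi(\w(v)^D)=\sum a_i^-$, and $\w(v)$ has
\begin{equation}\label{eq:w}
\mu=\frac{m-3}2+\frac tr,\qquad \Delta=\frac{m^2-1}8+\frac{t^2}{2r^2}-\frac1{2r}\sum|a_i| .
\end{equation}

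\section{Ulrich line bundles on $X_n$}

By Proposition \ref{prop:dict}, for any position of the points the U--bundles of rank one are the
\begin{equation}\label{eq:line}
\O(uL-E_S+E_T),\quad S\cap T=\emptyset,\quad H^*(\I_S(u))=H^*(\I_T(m-3-u))=0 .
\end{equation}
They are finite in number, as $-2\leq u\leq m-1$. The next result shows that the bundles of \cite[Thm. 2.1]{CFK}, together with the boundary cases, are the only ones on $X_n$. For $m=4$ and $7\leq n\leq10$ it is \cite[Thm. 3.2]{CFK}.

\begin{thm}\label{thm:line}
Up to permuting the multiplicities, the Ulrich line bundles on $X_n$ are the $(d;2^s,1^{n-s-s'},0^{s'})$ with
$$
(2d-3m+3)^2\leq 4n+1-m^2,\qquad s=P(d-m),\qquad s'=P(2m-3-d).
$$
In particular they exist if and only if $m^2\leq4n+1$.
\end{thm}

\begin{proof}
Put $d=u+m$. In \eqref{eq:line} we must have $|S|=s$ and $|T|=s'$. Since $4(s+s')=m^2-1+(2d-3m+3)^2$, the inequality in the statement means $s+s'\leq n$, and so it is necessary. Conversely, together with \eqref{eq:n} it gives $|2d-3m+3|<m+3$, that is, $u>-3$ and $m-3-u>-3$. The vanishings in \eqref{eq:line} then hold because the points are general. Finally, the least value of $(2d-3m+3)^2$ is $0$ for $m$ odd and $1$ for $m$ even, and in the latter case $m^2\leq4n$ is equivalent to $m^2\leq4n+1$.
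\end{proof}

\section{Ranks of stable Ulrich bundles}

In this section the points $p_i$ need not be general.

\begin{thm}\label{thm:rank}
Let $X$ be the blow--up of $\PP^2$ at $n$ distinct points, with $\xi_{n,m}$ very ample and $m\geq3$. For $r\geq2$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an Ulrich bundle of rank $r$;
\item[(ii)] $X$ has a slope--stable Ulrich bundle $\E$ of rank $r$ with $\Ext^2(\E,\E)=0$;
\item[(iii)] $r(m-1)$ is even, or $m\leq2rn$.
\end{itemize}
\end{thm}

The inductive step is a variant of the method of \cite{CH,CFK}.

\begin{lemma}\label{lem:glue}
Let $V_1\not\simeq V_2$ be stable U--bundles with $\Ext^2(V_i,V_j)=0$ for all $i,j$ and $\Ext^1(V_i,V_j)\neq0$ for $i\neq j$. Then a general deformation of $V_1\oplus V_2$ is a stable U--bundle.
\end{lemma}

\begin{proof}
The base $Y$ of a versal deformation is smooth. If the assertion fails, some component of a relative Quot scheme, parametrizing non--zero proper subsheaves with the same reduced Hilbert polynomial, maps onto $Y$. Over the origin such a subsheaf is $V_1$ or $V_2$, say $V_1$. As $\Hom(V_1,V_2)=0$, the tangent space to the Quot scheme there is the kernel of the surjection $T_0Y\to\Ext^1(V_1,V_2)$. It has dimension less than $\dim Y$, a contradiction.
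\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Clearly (ii) implies (i). If $r(m-1)$ is odd, then \eqref{eq:adm} gives $|t|\geq\frac12$, so $\frac m2\leq|\sum a_i|\leq rn$. Thus (i) implies (iii). It remains to deduce (ii) from (iii). Let $r_0$ be the least odd integer $\geq3$ satisfying (iii), and put $q=\lfloor\frac{m-3}2\rfloor$.

We first treat $r=2$ and $r=r_0$. If $r(m-1)$ is even take $a=0$. Otherwise choose $0\leq a_i\leq r$ with $\sum a_i=\frac m2$. Then $v=(r;a)$ is admissible with $t\in\{0,\frac12\}$. Write $e=u_1+\dots+u_r$ in such a way that all $u_j$ and all $u_j'=m-3-u_j$ lie in $\{q,q+1\}$. Choose sets $S_1,\dots,S_r$, with sizes as equal as possible, so that each $i$ lies in exactly $a_i$ of them. Then $|S_j|\leq\lceil m/6\rceil\leq q+1$, so $S_j$ imposes independent conditions on forms of degree $u_j$. For general sets $Y_j$ of $P(u_j)-|S_j|$ points and $Y'_j$ of $P(u_j')$ points, the sheaves
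$$
V_0=\bigoplus_j\I_{Y_j}(u_jL-E_{S_j}),\qquad V_0'=\bigoplus_j\I_{Y'_j}(u'_jL+E_{S_j})
$$
therefore have no cohomology.

The sheaves $\bigoplus\I_{Y_j}(u_j)$ and $\bigoplus\I_{Y'_j}(u'_j)$ on $\PP^2$ are prioritary, of classes $\w(v)$ and $\w(v)^D$, and locally free at the $p_i$. Let $V$ be a general modification of shape $(0,a)$ of a general bundle of class $\w(v)$. By \S\ref{ssec:plane}, $V$ specializes to $V_0$ and $V^D$ specializes to $V_0'$. Hence $V$ is a U--bundle, and
\begin{equation}\label{eq:bal}
\text{its summands on a general line have degree $q$ or $q+1$.}
\end{equation}

Let $M$ be one of the finitely many line bundles \eqref{eq:line}. No non--zero form of degree at most $m-3-u$ vanishes on $T$. Since $u_j\leq m-3$, this gives $\Hom(M,V_0)=0$. It also shows that the forms of degree $u'_j-u$ vanishing on $T\setminus S_j$ make up a space of dimension at most $|S_j|\leq|Y'_j|$. No non--zero element of this space vanishes on the general set $Y_j'$, so $\Hom(M,V_0')=0$. By semicontinuity $V$ has no U--bundle of rank one as a subsheaf or as a quotient. So $V$ is stable if $r=2$. If $r=r_0$ and $V$ were not stable, it would have a sub or quotient U--bundle of odd rank less than $r_0$. This rank would be at least $3$, against the minimality of $r_0$.

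Now let $V_1$ be a stable U--bundle of rank $r\geq2$ satisfying \eqref{eq:bal}, with $t\in\{0,\frac12\}$. Let $V_2$ be one of type $(2;0)$, also satisfying \eqref{eq:bal}. We may assume $V_2\not\simeq V_1$, since $\chi(V_2,V_2)=5-m^2<0$ and so $V_2$ moves. Restriction to general lines gives $\Hom(V_j,V_i(K_X))=0$, that is, $\Ext^2(V_i,V_j)=0$. By \eqref{eq:euler}, both $\chi(V_1,V_2)$ and $\chi(V_2,V_1)$ are at most $5-m^2+\frac{m-3}2<0$. Lemma \ref{lem:glue} yields a stable U--bundle of rank $r+2$ with the same $t$, which again satisfies the open condition \eqref{eq:bal}. By induction we reach all the ranks in (iii).
\end{proof}

\section{Interpolation on the plane}

We shall use two results of Coskun, Huizenga and Kopper \cite[Thm. 1.6 and \S1.5]{CHK}, the second of which builds on \cite{Hu}. Call a sheaf \emph{non--special} if it has at most one non--zero cohomology group.
\begin{itemize}
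\item[(I)] If $F$ is exceptional and $G$ is a general stable bundle, then $F\otimes G$ is non--special.
\item[(II)] Let $\w$ be a class with $\mu\geq0$ and $\Delta\geq\delta(\mu)$, and let $Z$ be a general finite set of points. If $s$ is sufficiently divisible and $G$ is general of class $s\w$, then $G\otimes\I_Z$ is non--special.
\end{itemize}
To apply them in a prescribed rank we adapt the dimension count of Schofield \cite[\S5]{Sc}.

\begin{lemma}\label{lem:sch}
Let $\Lambda$ be a finite dimensional algebra of global dimension at most $2$, and let $(A,B)$ be a general point of a product of two irreducible components of varieties of $\Lambda$--modules. Assume that $\pd A$, $\pd B$ and $\id B$ are at most $1$. If $A'$ and $B'$ are small deformations of $A^{\oplus s}$ and $B^{\oplus s'}$, then $\ext^i(A',B')\geq ss'\ext^i(A,B)$ for $i=0,1$.
\end{lemma}

\begin{proof}
The condition $\pd\leq1$ passes to submodules, and the module schemes are smooth at $A$ and $B$. Apply generic smoothness to a stratification of the relative Grassmannian of submodules. It shows that for every $I\subset B$ the composite
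$$
\Ext^1(B,B)\to\Ext^1(I,B)\to\Ext^1(I,B/I)
$$
is zero. Both arrows are onto, because $\Ext^2(B/I,B)=\Ext^2(I,I)=0$. So $\Ext^1(I,B/I)=0$, and the Grassmannian of submodules of $B$ has dimension at most $\hom(I,B/I)=\chi(I,B/I)$ at $I$.

Let $N$, $I$ and $C$ be the kernel, image and cokernel of a general map $A\to B$. In the same way $\Ext^1(A,A)\to\Ext^1(A,I)\to\Ext^1(N,I)$ is zero and onto, so $\Ext^1(N,I)=0$.

Write $A$ as the cokernel of a general, injective, map $f:\Pi_1\to\Pi_0$ of projective modules. Consider the pairs $(f,g)$ with $g:\Pi_0\to B$, $gf=0$, and the image of $g$ having the same dimension vector as $I$. They form a variety of dimension at least $\hom(\Pi_1,\Pi_0)+\hom(A,B)$. Choosing first the image, then $g$, then $f$, we see that this dimension is at most
$$
\chi(I,C)+\hom(\Pi_0,I)+\hom(\Pi_1,\Pi_0)-\hom(\Pi_1,I).
$$
Hence $\hom(A,B)\leq\chi(I,C)+\chi(A,I)$, that is, $\ext^1(A,B)\leq-\chi(N,C)$.

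Since $\Ext^1(N,I)=\Ext^1(I,C)=0$, the module $N^{\oplus s}$ deforms to a submodule $N'$ of $A'$, and $C^{\oplus s'}$ deforms to a quotient $C'$ of $B'$. The map $\Ext^1(A',B')\to\Ext^1(N',C')$ is onto, as $\id B'\leq1$ and $\pd N'\leq1$. Therefore $\ext^1(A',B')\geq-ss'\chi(N,C)\geq ss'\ext^1(A,B)$. Comparing Euler characteristics gives the case $i=0$.
\end{proof}

\begin{proposition}\label{prop:int}
Let $W$ be a general semistable sheaf on $\PP^2$ of slope $\mu>-3$, and let $Z$ be a general set of $p\geq0$ points. Then $W\otimes\I_Z$ is non--special and $H^2(W\otimes\I_Z)=0$.
\end{proposition}

\begin{proof}
Semistability kills $H^2$, and also $H^0$ if $\mu<0$. So let $\mu\geq0$, and assume first that $W$ is Gieseker semistable. Write its class as
$$
(r-b)[\O(k-1)]+b[\O(k)]-z[\O_{\rm pt}],\qquad k\geq1,\quad 0\leq b<r .
$$
Then $\Delta=\frac zr-\frac12x(1-x)$ with $x=\frac br$. Thus $z\geq0$, and by \eqref{eq:delta} the class with $z=r$ is stable. The assertion for $z$ implies the one for $z+1$: passing to the kernel of a general map to $\O_{\rm pt}$, at a general point, lowers $h^0(W\otimes\I_Z)$ unless it is already zero. So we may assume $z\leq r$.

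Then $W$ specializes to a sum of $r-b$ sheaves $\I_{Y_j}(k-1)$ and $b$ sheaves $\I_{Y_j}(k)$, with all $|Y_j|\leq1$. This settles the cases $b=0$, $p<P(k-1)$ and $p>P(k)$. In the remaining cases $W$ is a bundle, and this specialization and the analogous one for $W^*$ give
\begin{equation}\label{eq:van}
H^1(W(1-k))=H^1(W^*(k))=0 .
\end{equation}

By \cite{Bei}, the derived category of $\PP^2$ is that of the modules over $\Lambda=\operatorname{End}(\O(k)\oplus\O(k+1)\oplus\O(k+2))$, which has global dimension $2$. The indecomposable projectives are the $\O(k+j)$ and the injectives are the $\O(k+j-3)[2]$, for $j=0,1,2$. The bundles $W(-k-j)$ have slope in $(-3,0)$, so $B=W[1]$ is a module. The last term of a minimal projective resolution of length two is a sum of copies of the simple projective $\O(k)$. Dually, that of an injective one is a sum of copies of the simple injective $\O(k-1)[2]$. By \eqref{eq:van}, $\Ext^2(B,\O(k))=\Ext^2(\O(k-1)[2],B)=0$, so $\pd B\leq1$ and $\id B\leq1$.

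As $P(k-1)\leq p\leq P(k)$, we have $H^0(\I_Z(k-1))=H^1(\I_Z(k))=0$. Hence the minimal resolution $0\to R_1\to R_0\to\I_Z\to0$ involves only the $\O(-k-j)$, $j=0,1,2$. The map $R_0^*\to R_1^*$ is an injection of projective modules, since its kernel as a map of sheaves is $\O$ and $k\geq1$. So $A=\I_Z^\vee[1]$, where $\vee$ is the derived dual, is a module with $\pd A\leq1$, and $\Ext^i(A,B)=H^i(W\otimes\I_Z)$.

Deformations of these modules, and of their multiples, correspond to deformations of the sheaves. Lemma \ref{lem:sch} therefore reduces us to proving non--speciality for general sheaves in some multiples of the classes of $\I_Z$ and $W$. If $\Delta\geq\delta(\mu)$ this is (II). Otherwise $W$ is a sum of copies of an exceptional bundle, and we apply (I) to the class $2[\I_Z]$, which is stable because $p\geq1$.

Finally, suppose that $W$ is not Gieseker semistable. Its Gieseker HN factors $G_j$ are general and have the same slope, so $\chi(G_j,G_l)=-\ext^1(G_j,G_l)$ for $j<l$. The stratum of $W$ is dense, so by \eqref{eq:HN} all these numbers vanish, that is, $\Delta_j+\Delta_l=1$. Thus there are two factors, and $\Delta_1<\frac12$. By \eqref{eq:exc} there is an integer $\rho$ with $\chi(G_1)/r_1\in\frac1\rho\ZZ$ and $\chi(G_2)/r_2=\chi(G_1)/r_1-1/\rho^2$. No integer lies strictly between these two numbers. So the non--special sheaves $G_1\otimes\I_Z$ and $G_2\otimes\I_Z$ do not have Euler characteristics of opposite signs, and $W\otimes\I_Z$ is non--special.
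\end{proof}

Given ranks $r_1,\dots,r_k$, we say that $\gamma\in\ZZ_{\geq0}^n$ is \emph{dominated by} $x\in\ZZ^k$ if $\sum\gamma_i=\sum x_j$ and
\begin{equation}\label{eq:dom}
\sum_{i\in S}\gamma_i\leq\sum_{j=1}^k\min(x_j,r_j|S|)\qquad\text{for all } S\subset\{1,\dots,n\}.
\end{equation}
For $S=\emptyset$ this says that all $x_j$ are non--negative.

\begin{lemma}\label{lem:rado}
Let $W$ be a bundle whose HN factors $G_j$ are general in their classes and have slopes $>-3$. If $\gamma$ is dominated by $(\chi(G_j))_j$, then condition (i) of Proposition \ref{prop:dict} holds for general points $p_i$ and general quotients $Q_i$ of dimensions $\gamma_i$.
\end{lemma}

\begin{proof}
Put $x_j=\chi(G_j)$. By Proposition \ref{prop:int}, $W$ has no higher cohomology and $h^0(W\otimes\I_S)\leq\sum_j\max(x_j-r_j|S|,0)$. So the images of the $W(p_i)^*$, $i\in S$, span a subspace of $H^0(W)^*$ of dimension at least $\sum_j\min(x_j,r_j|S|)\geq\sum_{i\in S}\gamma_i$. By Rado's theorem \cite{Ra}, a finite family of subspaces has linearly independent representatives if any $s$ of its members span a space of dimension at least $s$. Apply this to the images of the $W(p_i)^*$, each repeated $\gamma_i$ times.
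\end{proof}

\section{Stable Ulrich bundles on $X_n$ and their moduli}

\begin{thm}\label{thm:stable}
Let $m\geq4$, and let $v$ be an admissible type such that $\w(v)$ is the class of a stable bundle on $\PP^2$. (This holds if $r\geq2$ and the numbers \eqref{eq:w} satisfy $\Delta\geq\delta(\mu)$.) Then $X_n$ has stable Ulrich bundles of type $v$, and their moduli space has a generically smooth component of dimension
\begin{equation}\label{eq:dim}
1-\chi(v,v)=1+\frac{m^2-5}4\,r^2+t^2-\sum a_i^2 .
\end{equation}
\end{thm}

\begin{proof}
Consider all choices of $n$ distinct points, of a stable bundle $W$ of class $\w(v)$, and of a modification $V$ of $W$ of shape $(a^-,a^+)$. Here we do not require $H$ to be very ample. These choices form an irreducible family. By \eqref{eq:n} we have $|t|/r\leq n/m<\frac{m+3}2$, so $W$ and $W^D$ have slopes $>-3$. By Lemma \ref{lem:rado} with $k=1$, applied to both, the general $V$ is a U--bundle. By \eqref{eq:ext2} we always have $\Ext^2(V,V)=0$. So it suffices to prove that the general $V$ is stable.

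If it is not, it contains a proper U--subbundle, of one of finitely many types. By properness of relative Quot schemes, \emph{every} member of the family then has a non--zero subsheaf of smaller rank and the same $H$--slope. We construct a member with no such subsheaf.

If $m\neq5,6$, take $h=\lfloor\frac{m-1}3\rfloor$ smooth cubics and put each point on exactly one of them, with at most $3m$ points on each. This is possible because \eqref{eq:n} gives $n\leq3mh$. If $m=5,6$, take three general cubics and choose the points among their $27$ pairwise intersections, at most $\lceil n/3\rceil\leq8$ for each pair. By \eqref{eq:n}, each cubic again contains at most $3m$ points. In both cases the strict transforms $D_j$ of the cubics satisfy $H\cdot D_j\geq0$ and
\begin{equation}\label{eq:H}
H=\lambda\sum_jD_j+\varepsilon L,\qquad \lambda\in\{1,\tfrac12\},\quad\varepsilon>0 .
\end{equation}
In particular $H$ is nef on this blow--up $X$.

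Let $V$ be a member of the family on $X$. Its small deformations belong to the family, because the $V|_{E_i}$ are rigid and stability of $W$ is open. As $K_X+D_j$ is a sum of curves $E_i$, the traceless endomorphisms satisfy
$$
H^2(\End_0V(-D_j))^*=H^0(\End_0V(K_X+D_j))\subset H^0(\End_0W)=0 .
$$
So $H^1(\End_0V)\to H^1(\End_0V|_{D_j})$ is onto, and a general deformation of $V$ restricts on the elliptic curve $D_j$ to a general bundle with the given determinant. We may therefore assume that all the $V|_{D_j}$ are semistable.

Now let $V_1\subset V$ be non--zero of smaller rank. Since $H$ is nef, saturating $V_1$ does not lower its $H$--slope, so assume it is saturated. Then its $D_j$--slopes are at most those of $V$. Its $L$--slope is strictly smaller, because $W$ is stable. By \eqref{eq:H} its $H$--slope is strictly smaller.
\end{proof}

To control the whole moduli space we must allow $W$ to be unstable.

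\begin{lemma}\label{lem:slopes}
Let a U--bundle $V$ on $X_n$ be a modification of $W$ of shape $(\alpha,\gamma)$. In the notation of \S\ref{ssec:HN}, we have $-3<\mu_j<m$ and
$$
\chi(W_j)\leq\sum_i\min(\gamma_i,\rk W_j),\qquad \chi((W/W_j)(-m))\leq\sum_i\min(\alpha_i,r-\rk W_j).
$$
\end{lemma}

\begin{proof}
The $W_j$ are reflexive, hence locally free. The bundle $V$ is semistable of $H$--slope $\frac12m(m-3)$ and contains $(\pi^*W_1)(-\sum E_i)$. So $\mu_1\leq\frac{m-3}2+\frac nm<m$ by \eqref{eq:n}. The same argument for $V^D$ gives $\mu_k>-3$. Hence $\chi(W_j)\leq h^0(W_j)$. By Proposition \ref{prop:dict}, $H^0(W_j)$ injects into the sum of the images of the maps $W_j(p_i)\to Q_i$, which gives the first inequality. The second follows from the first for $(W/W_j)^D\subset W^D$, because $\chi((W/W_j)(-m))\leq\chi((W/W_j)^{**}(-m))=\chi((W/W_j)^D)$.
\end{proof}

\begin{thm}\label{thm:moduli}
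Let $m^2\geq4n+8$. For every admissible type $v$ of rank $r\geq2$, the moduli space of stable Ulrich bundles of type $v$ on $X_n$ is non--empty, irreducible, normal and a local complete intersection, of dimension \eqref{eq:dim}.
\end{thm}

\begin{proof}
By \eqref{eq:w}, $\w(v)$ has $\Delta\geq\frac18(m^2-4n-1)+t^2/2r^2$. If $m$ is odd, then $m^2-4n\geq9$ and so $\Delta\geq1$. If $m$ is even and $x$ is the fractional part of $\mu$, then $|t|/r\geq|x-\frac12|$, so $\Delta\geq\frac78+\frac12(x-\frac12)^2=1-\frac12x(1-x)$. Non--emptiness follows from \eqref{eq:delta} and Theorem \ref{thm:stable}.

Stratify the stack of U--bundles of type $v$ by the shape $(\alpha,\gamma)$ and the HN stratum of $W$. By \eqref{eq:HN} and \eqref{eq:mod}, each non--empty stratum is irreducible of dimension $-\chi(v,v)-c$, where
$$
c=\sum_i\alpha_i\gamma_i-\sum_{j<l}\chi(G_j,G_l).
$$
For $j<l$ put $d=d_{jl}=\mu_j-\mu_l$, so that $0<d<m+3$. By Riemann--Roch,
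$$
\chi(G_j,G_l)=r_l\chi(G_j)+r_j\chi(G_l(-m))-r_jr_l\big[P(\mu_j)+P(m-3-\mu_l)-P(-d)\big].
$$
By convexity of $P$, the bracket is at least
$$
2P\big(\tfrac{m-3+d}2\big)-P(-d)=\tfrac14\big(m^2-5+d(2m+6-d)\big).
$$
By Lemma \ref{lem:slopes}, the sum over $j<l$ of $r_l\chi(G_j)+r_j\chi(G_l(-m))$ is at most
$$
\sum_i\Big(\sum_lr_l\min(\gamma_i,\rk W_{l-1})+\sum_jr_j\min(\alpha_i,r-\rk W_j)\Big).
$$
Cut $\{1,\dots,r\}$ into consecutive blocks of sizes $r_1,\dots,r_k$, and consider the $\sum_{j<l}r_jr_l$ pairs $s<s'$ lying in different blocks. The first inner sum counts the pairs with $s\leq\gamma_i$, and the second counts those with $s'>r-\alpha_i$. At most $\alpha_i\gamma_i$ pairs are counted twice. So the $i$--th term is at most $\alpha_i\gamma_i+\sum_{j<l}r_jr_l$, and we obtain
\begin{equation}\label{eq:codim}
c\geq\frac14\sum_{j<l}r_jr_l\big(m^2-4n-5+d_{jl}(2m+6-d_{jl})\big).
\end{equation}

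Thus $c>0$ if $W$ is not semistable. If $W$ is semistable, then $c=\sum\alpha_i\gamma_i$, which vanishes only for the shape $(a^-,a^+)$. So one stratum has dimension $-\chi(v,v)$ and all the others are smaller. By \S\ref{ssec:HN} the stack is irreducible and a local complete intersection. At a singular point, \eqref{eq:ext2} forces some $d_{jl}\geq3$, and then \eqref{eq:codim} gives $c\geq2$. Normality follows from Serre's criterion. The open substack of stable bundles is a $\mathbb G_m$--gerbe over the moduli space, which therefore has the stated properties.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $a_i=\pm r$ for all $i$. A U--bundle of type $v$ is then $\pi^*W$ twisted by a line bundle, so $W$ is semistable of class $\w(v)$, and it is stable if the U--bundle is. For these types the hypothesis of Theorem \ref{thm:stable} is therefore also necessary.

It follows that \emph{whenever $m\geq4$ and $m^2<4n+8$, there is an admissible type no multiple of which contains an Ulrich bundle}. Take $r=2m$ and $a_i=\pm r$ with $\sum a_i=sr$, where $s\equiv n\pmod 2$. With $\tau=s/m$ we have $\mu=\frac{m-3}2+\tau$ and $\Delta=\frac18(m^2-4n-1)+\frac12\tau^2$. If $m^2\leq4n$, the choice $s\in\{0,1\}$ gives $\Delta<0$. Otherwise $m^2-4n$ is $1$, $4$ or $5$, and we choose $s\in\{1,2\}$. Note that $n$ is odd, and so $s=1$, if $m=4$ or $m^2-4n=5$. In the three cases $W$ has a twist of slope $\tau-3$, $\tau-\frac12$, $\tau-3$ respectively, with $\chi/r$ equal to $1-\frac32\tau$, $\tau$, $\frac12-\frac32\tau$. These numbers are positive, which is impossible for a semistable sheaf with slope in $(-3,0)$.
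\end{remark}

\section{Classification of the Chern classes of Ulrich bundles on $X_n$}

We now drop all restrictions on $n$ and $m$ other than those of \S\ref{ssec:not}. We need two lemmas on general unstable bundles on the plane, for which we keep the notation of \S\ref{ssec:HN}. In rank two such bundles were studied by Str{\o}mme \cite{St}.

Let $W$ be general in an HN stratum. Its factors of rank at least two are locally free, and those of rank one are twisted ideal sheaves of disjoint general sets of points. Let $Z_{j-1}$ be the set where $G_j$ is not locally free, and put $Z_k=\emptyset$.

\begin{lemma}\label{lem:dual}
If $Z_0=\emptyset$, then $W$ is locally free, and the HN factors of $W^D$ are, in reverse order, kernels of surjections $G_j^D\to\O_{Z_j}$, $1\leq j\leq k$.
\end{lemma}

\begin{proof}
Assume inductively that the statement holds for $W_j$. By the order of the slopes, $H^2(G_{j+1}^*\otimes W_j)=0$. So the map
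$$
\Ext^1(G_{j+1},W_j)\to H^0({\mathcal E}xt^1(G_{j+1},W_j))\simeq\bigoplus_{q\in Z_j}W_j(q)
$$
is onto, and a general extension class has non--zero image in the fibre $G_j(q)$ for each $q\in Z_j$. Dualizing the extension, we find that ${\mathcal E}xt^1(W_{j+1},\O)=0$, so $W_{j+1}$ is locally free. We also get an exact sequence
$$
0\to G_{j+1}^*\to W_{j+1}^*\to W_j^*\to\O_{Z_j}\to0,
$$
in which the subsheaf $G_j^*\subset W_j^*$ already maps onto $\O_{Z_j}$. This proves the statement for $W_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:mono}
Suppose that all small deformations of $W$ lie in the HN stratum of $W$, and that $\mu_k>-3$. Then the integers $\lceil\chi(G_j)/r_j\rceil$ form a non--increasing sequence.
\end{lemma}

\begin{proof}
Put $G=W_{j+1}/W_{j-1}$. By the vanishing of $\Ext^2$ noted in \S\ref{ssec:HN}, each small deformation of $G$ is a subquotient, in the same way, of a deformation of $W$. It therefore stays in the HN stratum of $G$. So this stratum has dimension at least $-\chi(G,G)$, and \eqref{eq:HN} gives $\chi(G_j,G_{j+1})\geq0$. With $d=\mu_j-\mu_{j+1}>0$ this reads $\Delta_j+\Delta_{j+1}\leq P(-d)$. Since $P(\mu+d)-P(-d)=P(\mu)-1+d(\mu+3)$, we get
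$$
\chi(G_j)/r_j>P(\mu_{j+1})-1+\Delta_{j+1}.
$$
If $\Delta_{j+1}\geq\frac12$, the right side is at least $\chi(G_{j+1})/r_{j+1}$ and we are done. Otherwise $G_{j+1}$ has a stable Jordan--H\"older factor $F$, of some rank $\rho$, with $\Delta(F)\leq\Delta_{j+1}<\frac12$. Put $\sigma=\chi(F)/\rho\in\frac1\rho\ZZ$. Then $\chi(G_{j+1})/r_{j+1}\leq\sigma$. By \eqref{eq:exc} we have $\chi(G_j)/r_j>\sigma-1/\rho^2\geq\sigma-1/\rho$, whence $\lceil\chi(G_j)/r_j\rceil\geq\lceil\sigma\rceil$.
\end{proof}

\begin{thm}\label{thm:class}
Let $m\geq3$ and let $\xi_{n,m}$ be very ample on $X_n$. There is an Ulrich bundle of type $(r;a)$ on $X_n$ if and only if there are
\begin{itemize}
\item[(a)] classes $\w_1,\dots,\w_k$ of semistable bundles on $\PP^2$, with ranks $r_j$ adding up to $r$ and slopes $m>\mu_1>\dots>\mu_k>-3$,
\item[(b)] integers $z_0,\dots,z_k\geq0$, with $z_j=0$ unless $0<j<k$ and $r_j=r_{j+1}=1$,
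\item[(c)] vectors $\alpha,\gamma\in\ZZ_{\geq0}^n$ with $\gamma-\alpha=a$ and $\alpha_i+\gamma_i\leq r$ for all $i$,
\end{itemize}
such that, in the sense of \eqref{eq:dom}, $\gamma$ is dominated by $x$ and $\alpha$ is dominated by $y$, where
$$
x_j=\chi(\w_j)-z_{j-1},\qquad y_j=\chi(\w_j(-m))-z_j .
$$
\end{thm}

The classes allowed in (a) are listed in \S\ref{ssec:plane}. Since $0\leq x_j\leq\chi(\w_j)\leq r_jP(\mu_j)$, only finitely many data have to be tested for a given type.

\begin{proof}
Given such data, let $W$ be general in the HN stratum with factors of classes $\w_j-z_{j-1}[\O_{\rm pt}]$. By Lemma \ref{lem:dual} it is locally free. The factors of $W$ and of $W^D$ are general in their classes, have slopes $>-3$, and have Euler characteristics $x_j$ and $y_j$ respectively. By Lemma \ref{lem:rado}, for general points each of the conditions (i) and (ii) of Proposition \ref{prop:dict} holds on a non--empty open subset of the irreducible variety of modifications of shape $(\alpha,\gamma)$. So a general modification is a U--bundle of type $(r;a)$.

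Conversely, let a U--bundle of type $(r;a)$ be a modification of $W$ of shape $(\alpha,\gamma)$. Then (c) holds. A deformation of $W$ induces one of the modification. So we may assume that $W$, and hence $W^D$, is a general point of an irreducible component of the stack of bundles on $\PP^2$. Then the small deformations of $W$ stay in its HN stratum, $W$ is general in that stratum, and the same holds for $W^D$.

Put $\w_j=[G_j^{**}]$ and $z_j=|Z_j|$. Lemma \ref{lem:slopes} gives (a). We have $z_0=0$ because $W_1$ is reflexive, so Lemma \ref{lem:dual} applies. The factors of rank at least two of both $W$ and $W^D$ are locally free, which gives (b). The factors of $W$ and $W^D$ have Euler characteristics $x_j$ and $y_j$.

By Proposition \ref{prop:dict}, $\sum\gamma_i=h^0(W)=\sum x_j$. Let $S\subset\{1,\dots,n\}$. By Lemma \ref{lem:mono} there is an $l\geq0$ such that $x_j>r_j|S|$ exactly when $j\leq l$. As $H^2(W_l)=0$, we get
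$$
h^0(W\otimes\I_S)\geq h^0(W_l)-|S|\rk W_l\geq\sum_{j\leq l}(x_j-r_j|S|).
$$
The map $H^0(W)\to\bigoplus_{i\in S}Q_i$ is onto and vanishes on $H^0(W\otimes\I_S)$. Therefore
$$
\sum_{i\in S}\gamma_i\leq\sum_jx_j-\sum_{j\leq l}(x_j-r_j|S|)=\sum_j\min(x_j,r_j|S|).
$$
So $\gamma$ is dominated by $x$. The same argument for $W^D$ shows that $\alpha$ is dominated by $y$.
\end{proof}

\begin{thebibliography}{CoH2}

\bibitem[An]{An} V.~Antonelli, \emph{Characterization of Ulrich bundles on Hirzebruch surfaces}, arXiv:1806.10380.

\bibitem[Be]{Be} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem[Bei]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[CH]{CH} M.~Casanellas, R.~Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. \textbf{23} (2012).

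\bibitem[Ca]{Ca} G.~Casnati, \emph{Special Ulrich bundles on non-special surfaces with $p_g=q=0$}, arXiv:1609.07915.

\bibitem[CFK]{CFK} C.~Ciliberto, F.~Flamini, A.~L.~Knutsen, \emph{Ulrich bundles on a general blow--up of the plane}, arXiv:2203.14805.

\bibitem[CG]{CG} E.~Coskun, O.~Genc, \emph{Ulrich bundles on Veronese surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4687--4701.

\bibitem[CKM]{CKM} E.~Coskun, R.~S.~Kulkarni, Y.~Mustopa, \emph{The geometry of Ulrich bundles on del Pezzo surfaces}, arXiv:1105.2575.

\bibitem[CoH1]{CoH1} I.~Coskun, J.~Huizenga, \emph{Weak Brill--Noether for rational surfaces}, arXiv:1611.02674.

\bibitem[CoH2]{CoH2} I.~Coskun, J.~Huizenga, \emph{Interpolation and moduli spaces of vector bundles on very general blowups of $\PP^2$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art. 7.

\bibitem[CHK]{CHK} I.~Coskun, J.~Huizenga, J.~Kopper, \emph{The cohomology of general tensor products of vector bundles on $\PP^2$}, arXiv:2008.10695.

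\bibitem[CM]{CM} L.~Costa, R.~M.~Mir\'o-Roig, \emph{Ulrich bundles on Veronese surfaces}, in: Singularities, algebraic geometry, commutative algebra, and related topics, Springer, 2018, 375--381.

\bibitem[DLP]{DLP} J.-M.~Dr\'ezet, J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 193--243.

\bibitem[ESW]{ESW} D.~Eisenbud, F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[HL]{HL} A.~Hirschowitz, Y.~Laszlo, \emph{Fibr\'es g\'en\'eriques sur le plan projectif}, Math. Ann. \textbf{297} (1993), 85--102.

\bibitem[Hu]{Hu} J.~Huizenga, \emph{Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles}, arXiv:1210.6576.

\bibitem[Ki]{Ki} Y.~Kim, \emph{Ulrich bundles on blowups}, arXiv:1607.02995.

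\bibitem[Ra]{Ra} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem[Sc]{Sc} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem[St]{St} S.~A.~Str{\o}mme, \emph{Deforming rank two vector bundles on the projective plane}, Math. Ann. \textbf{263} (1983).

\end{thebibliography}

\end{document}
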